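\documentclass{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\G{{\mathfrak G}}
\def\F{{\mathcal F}}
\def\N{{\mathcal N}}
\def\dd{\,\mathrm{d}}

\begin{document}

\title[Stability of estimates of Ozawa--Tsutsumi type]{On the stability of sharp bilinear Strichartz estimates of Ozawa--Tsutsumi type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the one-parameter family of sharp bilinear estimates for the free Schr\"odinger equation due to Bennett, Bez, Jeavons and Pattakos by finding the size of the deficit for every admissible exponent. The deficit is comparable to the squared distance from the Gaussian extremisers if and only if the exponent is at least that of Ozawa and Tsutsumi. Below this threshold it is comparable to the squared distance from disjoint superpositions of Gaussians. For the Ozawa--Tsutsumi estimate itself, we show that the optimal stability constant equals $\frac{2(d-1)}{d(d+2)}$ in all sufficiently large dimensions $d$, and is at least a quarter of this value for every $d\geq2$.
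\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq2$, and let $u$ and $v$ solve the free Schr\"odinger equation
\begin{equation}\label{e:Schro}
i\partial_tu+\Delta u=0
\end{equation}
on $\R^{1+d}$ with initial data $u_0$ and $v_0$. A theorem of Ozawa and Tsutsumi \cite{OT} gives the sharp estimate
\begin{equation}\label{e:OT}
\|(-\Delta)^{\frac{2-d}4}(u\overline v)\|_{L^2}^2\leq\mathbf{OT}(d)\|u_0\|_{L^2}^2\|v_0\|_{L^2}^2,\qquad \mathbf{OT}(d)=\frac{2^{-d}\pi^{\frac{2-d}2}}{\Gamma(\frac d2)}.
\end{equation}
For $d=2$ and $u=v$ this is the sharp $L^4$ Strichartz estimate, whose extremisers were found by Foschi \cite{Foschi} and by Hundertmark and Zharnitsky \cite{HZ}.

Bennett, Bez, Jeavons and Pattakos \cite{BBJP} placed \eqref{e:OT} in a one-parameter family. For $\sigma>\frac{1-d}4$ put $\gamma=4\sigma+d-2\in(-1,\infty)$ and
\[
\|F\|_\gamma^2=\int_{\R^{2d}}|F(x,y)|^2|x-y|^\gamma\dd x\dd y,\qquad I_\sigma(u_0,v_0)=\|\widehat u_0\otimes\widehat v_0\|_\gamma^2,
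\]
where $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$. Let $\Upsilon_\sigma$ be the set of pairs for which $I_\sigma$ is finite. Their main theorem is the estimate
\begin{equation}\label{e:BBJP}
\|(-\Delta)^\sigma(u\overline v)\|_{L^2}^2\leq\mathbf{OT}(d,\sigma)I_\sigma(u_0,v_0),
\end{equation}
where $\mathbf{OT}(d,\sigma)=2^{-3d}\pi^{\frac{1-5d}2}\Gamma(2\sigma+\frac{d-1}2)/\Gamma(2\sigma+d-1)$. Nonzero data give equality exactly when $\widehat u_0\otimes\widehat v_0=G\otimes G$ for some $G$ in
\[
\G=\{\exp(a|x|^2+b\cdot x+c):a,c\in\mathbb C,\ b\in\mathbb C^d,\ \operatorname{Re}a<0\}.
\]
The exponents $\sigma=\frac{2-d}4$, $0$ and $\frac{3-d}4$ give \eqref{e:OT} and the estimates of Carneiro \cite{Carneiro} and Planchon--Vega \cite{PV}, respectively.

We ask, in the manner of Bianchi and Egnell \cite{BE}, whether the deficit
\[
\delta_\sigma(u_0,v_0)=I_\sigma(u_0,v_0)-\mathbf{OT}(d,\sigma)^{-1}\|(-\Delta)^\sigma(u\overline v)\|_{L^2}^2
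\]
controls the distance to the extremisers, measured in the norm from the right-hand side of \eqref{e:BBJP}:
\[
D_\sigma(u_0,v_0)=\inf_{G\in\G}\|\widehat u_0\otimes\widehat v_0-G\otimes G\|_\gamma.
\]
Integral formulae for the deficit are known (see \cite{BBJP}, and \cite{PV,BV} for related identities). However, the only case of \eqref{e:BBJP} in which we know of a stability theorem is $d=2$, $\sigma=0$, $u=v$. There, after work of Gon\c calves \cite{Gon} on radial data, stability with an inexplicit constant was proved by Gon\c calves and Negro \cite{GN}. An explicit constant for nonnegative data was recently obtained by Gon\c calves, Negro and Oliveira e Silva \cite{GNO}, who also discuss related work of Di and Yan. Our first result answers the question for all $d$ and $\sigma$.

\begin{theorem}\label{t:range}
Let $d\geq2$ and $\sigma>\frac{1-d}4$. There exists $c>0$ such that
\begin{equation}\label{e:stable}
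\|(-\Delta)^\sigma(u\overline v)\|_{L^2}^2\leq\mathbf{OT}(d,\sigma)\big(I_\sigma(u_0,v_0)-c\,D_\sigma(u_0,v_0)^2\big)
\end{equation}
for all $(u_0,v_0)\in\Upsilon_\sigma$ if and only if $\sigma\geq\frac{2-d}4$.
\end{theorem}

Thus the estimates of Ozawa--Tsutsumi, Carneiro and Planchon--Vega are all stable, and the first is the endpoint. The remainder has the right order, since $\delta_\sigma\leq2D_\sigma^2$ always holds.

At the endpoint we can say much more. Let $\mathbf S(d)$ be the largest $c$ for which \eqref{e:stable} holds when $\sigma=\frac{2-d}4$, and put
\[
\mathbf L(d)=\frac{2(d-1)}{d(d+2)},\qquad \mathbf K(d)=\frac12\prod_{m=1}^\infty\Big(1-\frac2{dm(m+1)}\Big).
\]

\begin{theorem}\label{t:constant}
For every $d\geq2$,
\begin{equation}\label{e:bounds}
\frac{2\mathbf K(d)}{d+2}\leq\mathbf S(d)\leq\mathbf L(d).
\end{equation}
Moreover, there exists $d_0$ such that $\mathbf S(d)=\mathbf L(d)$ for every $d\geq d_0$.
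\end{theorem}

Since $\mathbf K(d)\geq\frac12(1-\frac1d)^2$, the two bounds in \eqref{e:bounds} differ by a factor of at most $\frac{2d}{d-1}\leq4$. The constant $\mathbf L(d)$ comes from linearising at a Gaussian. That it is globally optimal contrasts with the Sobolev inequality, where the best stability constant is strictly smaller than the linearised one \cite{Konig}. We have not computed $d_0$, and we leave open whether $d_0=2$. For $\sigma>\frac{2-d}4$ our constants are not explicit.

For a single solution the proof gives a remainder involving the ordinary $L^2$ distance.

\begin{corollary}\label{c:single}
Let $d\geq2$ and $u_0\in L^2(\R^d)$. Then
\begin{equation}\label{e:single}
\|(-\Delta)^{\frac{2-d}4}(|u|^2)\|_{L^2}^2\leq\mathbf{OT}(d)\|u_0\|_{L^2}^2\Big(\|u_0\|_{L^2}^2-\frac{4\mathbf K(d)}{d+2}\operatorname{dist}_{L^2}(u_0,\G)^2\Big).
\end{equation}
In particular, when $d=2$,
\begin{equation}\label{e:L4}
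\|u_0\|_{L^2}^2-2\|u\|_{L^4(\R^{1+2})}^2\geq\tfrac1{14}\operatorname{dist}_{L^2}(u_0,\G)^2.
\end{equation}
\end{corollary}

In this normalisation the constant in \cite[Theorem 1.4]{GNO} is $\frac1{307212}$, for $u_0\geq0$. The spectral gap computed there shows that $\frac1{14}$ cannot be replaced by anything larger than $\frac14$.

Below the endpoint, \eqref{e:stable} fails because distant Gaussians barely interact. This turns out to be the only obstruction. With $F=\widehat u_0\otimes\widehat v_0$, define
\[
D_\sigma^*(u_0,v_0)^2=\inf\Big\{\sum_j\|F1_{E_j\times E_j}-G_j\otimes G_j\|_\gamma^2+\|F1_\Omega\|_\gamma^2\Big\}.
\]
The infimum is over at most countable families of disjoint measurable sets $E_j\subseteq\R^d$ and Gaussians $G_j\in\G$, and $\Omega$ is the complement of $\bigcup_jE_j\times E_j$.

\begin{theorem}\label{t:bubbles}
Let $d\geq2$ and $\frac{1-d}4<\sigma<\frac{2-d}4$. There exists $c>0$ such that
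\[
c\,D_\sigma^*(u_0,v_0)^2\leq\delta_\sigma(u_0,v_0)\leq4D_\sigma^*(u_0,v_0)^2
\]
for all $(u_0,v_0)\in\Upsilon_\sigma$.
\end{theorem}

Our starting point is the link with binary collisions noted in \cite{BBJP}. We pass from two particles to $N$ by a nonlinear version of the induction used by Carlen, Carvalho and Loss \cite{CCL} for the spectral gap of Kac's model. This requires the top nontrivial eigenvalue of their correlation operator, which for $d=3$ was found by Carlen, Geronimo and Loss \cite{CGL}. Spectral gaps on a few copies of a function have recently been used to test quantum states for Gaussianity \cite{BCWW,IOPTZ,YR}, and the case $N=3$ of the identity in \eqref{e:key} below appears in \cite{BCWW}. The gradient flow argument given there needs a certain three-copy eigenvalue to be less than $\frac23$. Here that eigenvalue is $\frac{d+1}{2d}$, so the condition fails for $d=2,3$.

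\textit{Organisation.} Section \ref{s:explicit} contains the lower bound in \eqref{e:bounds} and Corollary \ref{c:single}. We complete the proof of Theorem \ref{t:constant} in Section \ref{s:optimal}, and prove Theorems \ref{t:range} and \ref{t:bubbles} in Section \ref{s:other}.

\section{Proof of the explicit estimates \eqref{e:bounds}--\eqref{e:L4}}\label{s:explicit}

We write $f=\widehat u_0$, $g=\widehat v_0$ and $F=f\otimes g$. Unadorned norms are $L^2$ norms, and $\dd\omega$ is the uniform probability measure on $\mathbb S^{d-1}$. Put
\[
x'=\tfrac12(x+y+|x-y|\omega),\quad y'=\tfrac12(x+y-|x-y|\omega),\quad PF(x,y)=\int F(x',y')\dd\omega.
\]
For each $\gamma$, the operator $P$ is the orthogonal projection onto the functions of $x+y$ and $|x-y|$. It commutes with multiplication by such functions, and it fixes $G\otimes G$ for $G\in\G$. Also,
\begin{equation}\label{e:energy}
2\|F-PF\|_\gamma^2=\int_{\R^{2d}}\mathcal E,\qquad\mathcal E(x,y)=|x-y|^\gamma\int|F(x,y)-F(x',y')|^2\dd\omega.
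\end{equation}

The computation in \cite[Section 2]{BBJP} shows that $\delta_\sigma=\langle(1-T)F,F\rangle_\gamma$, where $TF(x,y)$ is the average of $F(x',y')$ against the probability measure proportional to $|x-y'|^{4\sigma}\dd\omega$. By the Funk--Hecke formula, $T$ multiplies spherical harmonics of degree $\ell$ in the direction of $x-y$ by
\[
\lambda_\ell=\prod_{i=0}^{\ell-1}\frac{2\sigma-i}{2\sigma+d-1+i}.
\]
Every factor has modulus less than one, so
\begin{equation}\label{e:compare}
(1-|\lambda_1|)\|F-PF\|_\gamma^2\leq\delta_\sigma\leq2\|F-PF\|_\gamma^2.
\end{equation}
Until Section \ref{s:other} we take $\sigma=\frac{2-d}4$, that is, $\gamma=0$. Then
\begin{equation}\label{e:OTeigen}
\lambda_\ell=(-1)^\ell\frac{d-2}{d-2+2\ell}\quad(\ell\geq1),\qquad\text{and so}\qquad 1-T\geq\frac4{d+2}(1-P).
\end{equation}
For $\|f\|=1$ put
\[
\F(f)=\sup_{G\in\G}\frac{|\langle f,G\rangle|^2}{\|G\|^2}=1-\operatorname{dist}(f,\G)^2.
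\]
The supremum is attained, because normalised Gaussians which leave every compact set tend weakly to zero. The main estimate of this section is
\begin{equation}\label{e:diagonal}
\|(1-P)(f\otimes f)\|^2\geq\mathbf K(d)(1-\F(f)).
\end{equation}
It rests on the following lemma, which we prove at the end of the section.

\begin{lemma}\label{l:Kac}
Let $N\geq3$ and $b=\frac1{N-1}$. Let $(x_1,\dots,x_N)$ be uniformly distributed on a sphere $\{\sum x_i=\xi,\ \sum|x_i|^2=E\}$ in $(\R^d)^N$. If $\E\varphi(x_1)=0$, then
\[
\E\,\varphi(x_1)\overline{\varphi(x_2)}\leq\kappa_N\E|\varphi(x_1)|^2,\qquad\kappa_N=b^2\Big(1+\frac{2(1+b)}d\Big).
\]
\end{lemma}

\begin{proof}[Proof of \eqref{e:diagonal}]
Let $P_N$ be the orthogonal projection of $L^2(\R^{Nd})$ onto the functions of $\xi=\sum x_i$ and $E=\sum|x_i|^2$, so that $P_1=1$ and $P_2=P$. Put $\Psi_N=P_Nf^{\otimes N}$ and $q_N=\|\Psi_N\|^2$. Note that $q_N\geq\F(f)^N>0$.

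For $z=(x_3,\dots,x_N)$ let $V(z)=\int\Psi_{N-1}(x,z)\overline{f(x)}\dd x$. This lies in the range of $P_{N-2}$, so $\langle V,\Psi_{N-2}\rangle=\langle V,f^{\otimes(N-2)}\rangle=q_{N-1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:key}
\int f(x_1)\Psi_{N-1}(x_2,z)\,\overline{f(x_2)\Psi_{N-1}(x_1,z)}\dd x_1\dd x_2\dd z=\|V\|^2\geq\frac{q_{N-1}^2}{q_{N-2}}.
\end{equation}
When $\xi$ and $E$ are fixed, $f(x_1)\Psi_{N-1}(x_2,z)$ is a function of $x_1$ alone with mean $\Psi_N$, and $f(x_2)\Psi_{N-1}(x_1,z)$ is the same function of $x_2$. Lemma \ref{l:Kac} therefore bounds the left-hand side of \eqref{e:key} by $q_N+\kappa_N(q_{N-1}-q_N)$. For $r_N=q_N/q_{N-1}$ this reads
\[
1-r_{N-1}\geq(1-\kappa_N)(1-r_N).
\]
Now $1-\kappa_N=(1-\frac1{(N-1)^2})(1-\frac2{d(N-1)(N-2)})$, so $\prod_{N\geq3}(1-\kappa_N)=\mathbf K(d)$. Since $1-r_2$ is the left-hand side of \eqref{e:diagonal}, it remains to show that $\limsup r_N\leq\F(f)$.

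Parametrise the normalised Gaussians by
\[
G(x)=(2t/\pi)^{d/4}e^{-t|x-a|^2+is|x|^2+i\theta\cdot x},\qquad\mathrm dG=t^{-2}\dd s\dd\theta\dd a\dd t.
\]
Let $N\geq3$ and $\nu=\frac12d(N-1)$. The image of Lebesgue measure under $(\xi,E)$ has density $m=N^{-d/2}\pi^\nu\Gamma(\nu)^{-1}(E-|\xi|^2/N)^{\nu-1}$. We apply Plancherel's theorem in $(s,\theta)$ to $\langle f,G\rangle^N=\langle\Psi_N,G^{\otimes N}\rangle$, and integrate in $a$, to obtain
\begin{align*}
\int|\langle f,G\rangle|^{2N}\dd G&=\frac{(2\pi)^{d+1}}{N^{d/2}}\int|\Psi_N|^2m^2\int_0^\infty\Big(\frac{2t}\pi\Big)^\nu e^{-2t(E-|\xi|^2/N)}\frac{\mathrm dt}{t^2}\dd\xi\dd E\\
&=\frac{2(2\pi)^{d+1}}{N^d(\nu-1)}\,q_N.
\end{align*}
As $|\langle f,G\rangle|^2\leq\F(f)$, it follows that $r_N\leq(1+o(1))\F(f)$.
\end{proof}

The passage from one function to two costs nothing.

\begin{lemma}\label{l:two}
Let $L=1-P$ or $L=1-T$, and let $0<c\leq\frac14$. If $\langle L(e\otimes e),e\otimes e\rangle\geq c(1-\F(e)^2)$ whenever $\|e\|=1$, then $\langle LF,F\rangle\geq cD_\sigma^2$ for all $F=f\otimes g$.
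\end{lemma}

\begin{proof}
We may assume that $f,g=\sqrt{1-t}\,e\pm\sqrt t\,e'$, with $e,e'$ orthonormal and $0\leq t\leq\frac12$. The symmetric part of $F$ is $(1-t)e\otimes e-te'\otimes e'$, and its antisymmetric part has squared norm $2t(1-t)$. For normalised $G$ we get $|\langle F,G\otimes G\rangle|\geq|\langle e,G\rangle|^2-t$. Hence $D_\sigma^2\leq\min(1,1-\F(e)^2+2t)$.

The operator $L$ commutes with the interchange of $x$ and $y$. It lies between $0$ and $1$ on symmetric functions and is at least $1$ on antisymmetric ones. With $s=\langle L(e\otimes e),e\otimes e\rangle^{1/2}$, this gives the first inequality in
\[
\langle LF,F\rangle\geq2t(1-t)+((1-t)s-t)_+^2\geq\min(\tfrac14,s^2+\tfrac t2),
\]
and the second inequality will prove the lemma. By monotonicity in $s$ we may assume $s\leq\frac12$, and we may clearly assume $t\leq\frac14$. If $(1-t)s<t$, then $s^2\leq t$ and $2t(1-t)\geq\frac32t$. Otherwise the middle expression equals $s^2+t[2-2s(1+s)-t(2-(1+s)^2)]$. The bracket is affine in $t$, and is at least $\frac12$ at both $t=0$ and $t=\frac12$.
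\end{proof}

\begin{proof}[Proofs of the lower bound in \eqref{e:bounds}, and of \eqref{e:single} and \eqref{e:L4}]
By \eqref{e:diagonal}, Lemma \ref{l:two} applies with $L=1-P$ and $c=\frac12\mathbf K(d)$. Thus
\begin{equation}\label{e:unweighted}
\|F-PF\|^2\geq\tfrac12\mathbf K(d)\inf_{G\in\G}\|F-G\otimes G\|^2.
\end{equation}
Combining \eqref{e:OTeigen} with \eqref{e:unweighted} gives the lower bound in \eqref{e:bounds}. Combining it with \eqref{e:diagonal} gives \eqref{e:single}, since $\G$ is invariant under the Fourier transform. For \eqref{e:L4}, take square roots and use $\mathbf K(2)=\frac1{2\pi}\sin(\frac{\sqrt5-1}2\pi)>\frac17$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:Kac}]
Put $B=\frac d2$ and $A=(N-2)B$, so that $b=B/(A+B)$. After a translation and dilation, $x_i=Xe_i$, where $X$ is uniform on the unit sphere of $d\times(N-1)$ matrices and the $e_i$ are unit vectors with $e_1\cdot e_2=-b$. The density of $x_1$ is proportional to $(1-|x|^2)_+^{A-1}$. Its $L^2$ space is spanned by the functions $H_\ell(x)P_n^{(A-1,B+\ell-1)}(2|x|^2-1)$, where $H_\ell$ is a homogeneous harmonic polynomial of degree $\ell$ and the second factor is a Jacobi polynomial. As functions of $X$, these are spherical harmonics of degree $2n+\ell$.

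The operator $\varphi\mapsto\E(\varphi(x_2)\mid x_1)$ commutes with the spherical Laplacian and with $O(d)$, so these are its eigenfunctions. We find the eigenvalues by taking $|x_1|=1$, which forces $x_2=-bx_1$. With $j=n+\ell$ and $p=j+B-1$, they are
\[
\kappa_{n,\ell}=(-b)^\ell\frac{P_n^{(A-1,B+\ell-1)}(2b^2-1)}{P_n^{(A-1,B+\ell-1)}(1)}=(-b)^jy_n,\quad y_n=(-b)^n{}_2F_1(-n,-p;A;1-b^{-2}).
\]
We must show that $\kappa_{n,\ell}\leq\kappa_N$ for $j\geq1$. In Steps 1 and 2 we assume $A\geq2$, which omits only $(N,d)=(3,2)$ and $(3,3)$.

\emph{Step 1: small $j$.} For fixed $j$ we have $y_0=1$, and the recurrence for Meixner polynomials \cite[Section 9.10]{KLS} becomes
\[
b(n+A)y_{n+1}=[bA+(1-b^2)(j-1)-n(1+b^2)]y_n-nby_{n-1}.
\]
In particular $y_1=1+(j-1)(1+b)/B$. For $j=1$ both eigenvalues equal $-b$. For $j=2$ we have $b^2y_1=\kappa_N$, and $(A+1)y_2=(A-2b)y_1-1$ gives $y_2\leq y_1$. For $j=3$ the numbers $y_0,y_1,y_2$ are positive, and $(A+2)y_3=(A-4b)y_2-2y_1$ gives $-b^3y_3\leq\frac12b^3y_1\leq\kappa_N$.

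We also need the case $j=4$, $N=3$, where $(n+A)y_{n+1}=(A+\frac92-\frac52n)y_n-ny_{n-1}$. Successively, $1\leq y_1\leq\frac{13}4$, $1\leq y_2\leq4$, $|y_3|\leq4$ and $y_4\leq4$. So these eigenvalues are at most $\frac14$.

\emph{Step 2: large $j$.} Let $\mathcal C$ be the Hankel contour which runs from $-\infty$ to $-1$, round the unit circle, and back. For $A+p>0$ we have the beta integral
\[
\frac1{2\pi i}\int_{\mathcal C}(1-b\zeta)^{-A}\zeta^{-p-1}\dd\zeta=\frac{b^p\,\Gamma(A+p)}{\Gamma(A)\Gamma(p+1)}.
\]
Writing $\frac{b-\zeta}{1-b\zeta}=b-\frac{(1-b^2)\zeta}{1-b\zeta}$ and using the binomial theorem, we deduce that
\[
\kappa_{n,\ell}=(-1)^\ell b^{1-B}\frac{\Gamma(A)\Gamma(B+j)}{\Gamma(A+B+j-1)}\frac1{2\pi i}\int_{\mathcal C}\Big(\frac{b-\zeta}{\zeta(1-b\zeta)}\Big)^n\frac{\mathrm d\zeta}{(1-b\zeta)^A\zeta^{\ell+B}}.
\]
The fraction raised to the power $n$ has modulus at most one on $\mathcal C$, and the two rays cancel when $d$ is even. Hence $|\kappa_{n,\ell}|\leq\Theta\rho_j\kappa_N$, where
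\[
\rho_j=\frac{B+1}{B+1+b}\prod_{i=1}^{j-2}\frac{B+1+i}{A+B+i},\qquad\Theta=Bb^{-B}\frac{\Gamma(A)\Gamma(B)}{\Gamma(A+B)}(I_1+I_2).
\]
Here $I_1$ is the mean of $|1-b\zeta|^{-A}$ over the circle, while $I_2=\frac1\pi\int_1^\infty(1+bt)^{-A}t^{-B}\dd t$ for odd $d$ and $I_2=0$ for even $d$. By Bernoulli's inequality,
\[
(1-b)^AI_1\leq\frac1{2\pi}\int_0^{2\pi}\Big(1+\frac{2Ab}{(1-b)^2}\sin^2\frac\phi2\Big)^{-1}\dd\phi\leq\frac{1-b}{\sqrt{2Ab}}.
\]
For odd $d$ we also have $(1-b)^AI_2\leq e^{-2Ab}/(\pi(B-1))$. Stirling's formula now gives
\[
\Theta\leq e^{\frac1{12A}+\frac1{12B}}\Big(\sqrt\pi+\frac B{B-1}\sqrt{\frac2{\pi Ab}}\,e^{-2Ab}\Big),
\]
where the last term is omitted for even $d$. Thus $\Theta\leq2$ for $d\geq4$, and $\Theta\leq2.3$ in all cases.

The factors in the product defining $\rho_j$ are at most one, and they decrease in both $N$ and $d$. If $N=3$, $d\geq4$ and $j\geq5$, then
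\[
\rho_j\leq\frac{(B+2)(B+3)(B+4)}{(2B+1)(2B+3)^2}\leq\frac{24}{49}.
\]
If $N\geq4$ and $j\geq4$, then $\rho_j\leq\frac25$ unless $(N,d)=(4,2)$. In that case $\rho_j\leq\frac{18}{35}$, $I_1=\frac98$ and $\Theta=\frac{27}{16}$. So $\Theta\rho_j\leq1$ in every case not covered by Step 1.

\emph{Step 3: $N=d=3$.} By \cite[Theorem 1.1]{CGL} with uniform scattering, the operator $\frac13\sum_i\E(\,\cdot\mid x_i)$ is at most $\frac23$ on functions of mean zero. Applying it to $\sum_i\varphi(x_i)$, with $\varphi$ an eigenfunction, gives $\frac13(1+2\kappa_{n,\ell})\leq\frac23$. That is, $\kappa_{n,\ell}\leq\frac12=\kappa_3$.

\emph{Step 4: $N=3$, $d=2$.} Here $\kappa_3=\frac58$. Let $J=n+\frac\ell2$. The eigenvalues with $J=\frac32$ are $-\frac18,\frac58$, and those with $J=3$ are $\frac1{64},-\frac7{32},\frac{31}{64},\frac7{16}$. We may therefore exclude these two values of $J$.

By Wigner's formula, $\kappa_{n,\ell}=(-\frac12)^\ell P_n^{(0,\ell)}(-\frac12)$ is the diagonal coefficient $d^J_{\ell/2,\ell/2}(\frac{4\pi}3)$ of the spin $J$ representation of $SU(2)$. Thus $\kappa_{n,\ell}=\sum_{k=-J}^Jw_k^2\cos\frac{4\pi k}3$, where $w$ is a real unit vector, extended by zero, satisfying
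\[
a_kw_{k+1}+a_{k-1}w_{k-1}=\ell w_k,\qquad a_k^2=(J-k)(J+k+1).
\]
Call $k$ \emph{marked} if $2k\in3\mathbb Z$. The cosine is $1$ at marked indices and $-\frac12$ at the others. So it suffices to show that the unmarked mass $\sum w_k^2$ is at least a third of the marked mass.

With $R=a_k^2+a_{k-1}^2$, two applications of the recurrence give
\[
a_ka_{k+1}w_{k+2}+a_{k-1}a_{k-2}w_{k-2}=(\ell^2-R)w_k.
\]
By concavity of $a_k^2$ in $k$, we have $a_k^2a_{k+1}^2+a_{k-1}^2a_{k-2}^2\leq2R^2-6a_k^2a_{k-1}^2\leq sR^2$. Here $s=2$ if $|k|=J$, and $s=\frac23$ if $|k|<J$, since then $\frac12\leq a_k^2/a_{k-1}^2\leq2$. With $t=\ell^2/R$, Cauchy--Schwarz in the two relations yields
\begin{equation}\label{e:neighbours}
w_{k-2}^2+w_{k-1}^2+w_{k+1}^2+w_{k+2}^2\geq\Big(t+\frac{(1-t)^2}s\Big)w_k^2\geq\Big(1-\frac s4\Big)w_k^2.
\end{equation}

Let each unmarked index give half of its mass to the nearest marked index on each side, with one exception: if $J$ is marked, then $\pm(J-1)$ and $\pm(J-2)$ give two thirds outwards and one third inwards. By \eqref{e:neighbours}, a marked endpoint $k$ receives at least $\frac23\cdot\frac12w_k^2$, and a marked $k$ unaffected by the exception receives at least $\frac12\cdot\frac56w_k^2$. For $k=J-3>0$ we have $a_k\leq a_{k-1}$ and $a_{k+1}\leq a_{k-2}$. Cauchy--Schwarz with the weights $\frac13$ and $\frac12$, whose harmonic mean is $\frac25$, then shows that $k$ receives at least $\frac25\cdot\frac56w_k^2$. The same holds for $-k$. So every marked $k$ receives at least $\frac13w_k^2$, as required.
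\end{proof}

\section{The optimal constant in high dimensions}\label{s:optimal}

Write $\delta(f)=\langle(1-T)(f\otimes f),f\otimes f\rangle$, and let $\E$ denote the average over $\omega\in\mathbb S^{d-1}$. Let $R_\omega$ interchange the components $x\cdot\omega$ and $y\cdot\omega$; that is, it reflects $x-y$ in $\omega^\perp$. By Schur's lemma, $\E R_\omega$ acts on harmonics of degree $\ell\geq1$ by the normalised trace of a reflection, which is $\frac{d-2}{d-2+2\ell}$. Only even $\ell$ occur in $f\otimes f$, so \eqref{e:OTeigen} gives
\[
\delta(f)=\E\delta_\omega,\qquad\delta_\omega=\langle(1-R_\omega)(f\otimes f),f\otimes f\rangle.
\]
This is a form of the Radon transform approach in \cite{OT,PV}. By \emph{symmetries} we mean the unitary group generated by translations, modulations, dilations and multiplication by $e^{is|x|^2}$. Symmetries preserve $\delta_\omega$ and $\F$, and act transitively on normalised Gaussians up to phase.

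We use the Bargmann transform \cite[Chapter 1]{Folland}, which respects tensor products and orthogonal changes of variables. It turns $f$ into an entire function of $z\in\mathbb C^d$, with $\|f\|^2=\pi^{-d}\int|f|^2e^{-|z|^2}$. The Gaussians become the multiples of $\exp(\beta\cdot z+\frac\tau2z^2)$, where $z^2=\sum z_i^2$ and $|\tau|<1$. Those with $\tau=0$ are called \emph{coherent}, and in general
\begin{equation}\label{e:norm}
\|e^{\beta\cdot z+\frac\tau2z^2}\|^2=(1-|\tau|^2)^{-d/2}\exp\frac{|\beta|^2+\operatorname{Re}(\overline\tau\,\beta\cdot\beta)}{1-|\tau|^2}.
\end{equation}
Let $\mathcal H_{n,\ell}$ consist of the functions $(z^2)^nH_\ell(z)$. On this space the operator $\N=z\cdot\partial$ equals $2n+\ell$, and we again write $j=n+\ell$. The tangent space to $\G$ at $1$ is the part $j\leq1$.

Decompose $z=t\omega+y$ with $y\cdot\omega=0$. The averages over $\omega$ of the orthogonal projections $h\mapsto h(y)$ and $h\mapsto h(t\omega)$ are scalar on $\mathcal H_{n,\ell}$. Testing on a zonal function shows that the scalars are
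\begin{equation}\label{e:averages}
\E\psi\big(\sqrt{1-\omega_1^2}\big)\quad\text{and}\quad\E\psi(\omega_1),\qquad\text{where }\psi(s)=s^{2n+\ell}C_\ell(s).
\end{equation}
Here $C_\ell$ is the Gegenbauer polynomial for $\mathbb S^{d-1}$ with $C_\ell(1)=1$.

If $h(0)=0$, we have the orthogonal decomposition $h=p+q+r$, where $p=h(t\omega)$ and $q=h(y)$. Then $\E\|r\|^2=\sum\Lambda_{n,\ell}\|h_{n,\ell}\|^2$, where $\Lambda_{n,\ell}$ is one minus the sum of the two scalars in \eqref{e:averages}. Since $\mathbf L(d)=2\E\,\omega_1^2(1-\omega_1^2)$, we have
\begin{equation}\label{e:Lambda}
\Lambda_{2,0}=\Lambda_{1,1}=\mathbf L(d),\quad\Lambda_{0,2}=\tfrac d{d-1}\mathbf L(d),\quad\Lambda_{n,\ell}\geq(\tfrac32-o(1))\mathbf L(d)\ \text{ for }j\geq3.
\end{equation}
In this section implicit constants are absolute and, unless stated otherwise, $o(1)$ refers to $d\to\infty$. For the last claim in \eqref{e:Lambda}, use $|\psi(s)|\leq s^6$ when $2n+\ell\geq6$. In the finitely many other cases $\psi'(1)=2j+O(d^{-1})$, so $\Lambda_{n,\ell}=j/d+O(d^{-3/2})$.

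\begin{proof}[Proof of the upper bound in \eqref{e:bounds}]
Take $f=g=1+\varepsilon h$, where $h\in\mathcal H_{2,0}$ is a unit vector, and let $\varepsilon\to0$. As $h$ is normal to $\G$, we have $D_\sigma^2=2\varepsilon^2+o(\varepsilon^2)$. Also $\|(1-R_\omega)(h\otimes1+1\otimes h)\|^2=4\|r\|^2$, so $\delta(f)=2\mathbf L(d)\varepsilon^2+o(\varepsilon^2)$.
\end{proof}

Since $\mathbf L(d)\leq\frac14$, Lemma \ref{l:two} reduces the rest of Theorem \ref{t:constant} to the estimate
\begin{equation}\label{e:goal}
\delta(f)\geq\mathbf L(d)(1-\F(f)^2)\qquad(\|f\|=1,\ d\geq d_0).
\end{equation}

\begin{proof}[Proof of \eqref{e:goal} when $\F(f)\geq0.51$]
Let $s=1-\F(f)$. After a symmetry and a change of phase, $f=\sqrt{1-s}+h$, where $\|h\|^2=s$ and $h$ lies in the part $j\geq2$. If $f=\sum_kt^kf_k(y)/\sqrt{k!}$, then
\[
\delta_\omega=\sum_{k,m}\big(\|f_k\|^2\|f_m\|^2-|\langle f_k,f_m\rangle|^2\big).
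\]
We keep the terms in which exactly one index is zero. Writing $[\cdot,\cdot]$ for the inner product in $y$ alone, we obtain
\begin{align}
\tfrac12\delta_\omega&\geq(1-s+\|q\|^2)(\|p\|^2+\|r\|^2)-\|\sqrt{1-s}\,p+[r,q]\|^2\notag\\
&\geq(1-s)\|r\|^2+Q(r)-2|\langle[r,q],p\rangle|,\label{e:minors}
\end{align}
where $Q(r)=\|q\|^2\|r\|^2-\|[r,q]\|^2$ is a nonnegative Hermitian form in $r$.

Split $h=h'+h''$ into the parts $j=2$ and $j\geq3$, and split $p$ and $r$ accordingly. Put $X=\|p'+r'\|$ and $Y=\|p''+r''\|$; both are at most one. We have $X^2\leq\|\omega\cdot\partial h'\|^2$, which is a nonnegative quadratic form in $\omega$ of trace at most $4s$. Together with \eqref{e:averages} and \eqref{e:Lambda}, this gives, for large $d$,
\begin{equation}\label{e:moments}
\E X^4\lesssim s^2d^{-2},\quad\E\|p\|^2\lesssim sd^{-3/2},\quad\E Y^2\leq2\E\|r''\|^2,\quad\E\langle r',r''\rangle=0.
\end{equation}

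The function $h'$ is a combination of $(z^2)^2$, $z^2(\beta\cdot z)$ and $h_{0,2}=z\cdot Mz$, where $\operatorname{tr}M=0$. Hence $r'$ has degree at most two in $t$, and in $y$ it is a combination of linear functions and $y^2$. Let $\mu=\omega\cdot M\omega$. The projection of $q$ onto those functions of $y$ is $-\mu y^2/(d-1)$, and the part of $p$ of degree at most two is $\mu t^2$. Since $|\mu|\leq X$, it follows that
\begin{equation}\label{e:selection}
\|[r',q]\|\lesssim X^2,\qquad\E|\langle[r',q],p\rangle|\lesssim d^{-1/2}\E|\mu|^2\lesssim d^{-5/2}\|h_{0,2}\|^2.
\end{equation}

Let $\varepsilon>0$. We discard $Q(r'')\geq0$ and use $0\leq s-\|q\|^2\leq(X+Y)^2$ to get
\begin{align*}
Q(r)&\geq s\operatorname{Re}\langle r',r'+2r''\rangle-2X(X+Y)^3-CX^2(X^2+Y)\\
&\geq s\operatorname{Re}\langle r',r'+2r''\rangle-\varepsilon Y^2-C_\varepsilon X^4.
\end{align*}
Also $2|\langle[r'',q],p\rangle|\leq\varepsilon Y^2+\varepsilon^{-1}s\|p\|^2$. Now average \eqref{e:minors}, using \eqref{e:moments} and \eqref{e:selection}, and let $\varepsilon$ tend to zero slowly with $d$. Uniformly in $f$,
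\[
\tfrac12\delta(f)\geq\E\|r'\|^2+(1-s-o(1))\E\|r''\|^2-Cd^{-5/2}\|h_{0,2}\|^2-o(1)s^2/d.
\]
The third term is absorbed by $\Lambda_{0,2}-\mathbf L(d)=\frac2{d(d+2)}$. By \eqref{e:Lambda} and $s=\|h'\|^2+\|h''\|^2$, we conclude that
\[
\frac{\delta(f)}{2\mathbf L(d)}-s\Big(1-\frac s2\Big)\geq\frac s2\|h'\|^2+\Big(\frac12-s-o(1)\Big)\|h''\|^2-o(1)s^2.
\]
For $s\leq0.49$ and large $d$ the right-hand side is nonnegative. This is \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of \eqref{e:goal} when $\F(f)\leq0.51$]
Suppose there are counterexamples $f$ along a sequence $d\to\infty$. Then $\delta(f)\leq2/d$, and we may assume that $\F(f)\to\phi\in[0,0.51]$. We write $\langle\mathcal T\rangle_f=\langle\mathcal Tf,f\rangle$. For functions of $(z,z')$ we use the rotated variables $(z+z')/\sqrt2$ and $w=(z-z')/\sqrt2$, and a subscript $w$ marks operators acting in $w$.

\emph{Step 1: fixing the width.} For a two-dimensional subspace $\Pi\subseteq\R^d$, let $\delta_\Pi$ be the mean of $\delta_\omega$ over the unit vectors of $\Pi$. Take a Schmidt decomposition $f=\sum\sqrt{s_i}\,f_i\otimes g_i$ in $L^2(\Pi)\otimes L^2(\Pi^\perp)$. In two dimensions $\E R_\omega=P$, so $\delta_\Pi=\sum_{i,k}s_is_k\|(1-P)(f_i\otimes f_k)\|^2$. For $i\neq k$ the squared norm is at least $\frac12$, because $P$ annihilates antisymmetric functions. By \eqref{e:diagonal} in two dimensions, some $k$ therefore satisfies $\delta_\Pi\geq\frac17(1-s_k\F(f_k))$.

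So there is a normalised isotropic Gaussian $G_\Pi$ on $\Pi$ such that $f$ is within $(7\delta_\Pi)^{1/2}$ of $G_\Pi\otimes L^2(\Pi^\perp)$. This Gaussian factorises in every orthonormal basis of $\Pi$. Its factors $G_{\Pi,\omega}$, for unit $\omega\in\Pi$, differ only by translations, modulations and phases.

Choose $\omega_0$ such that the mean of $\delta_\Pi$ over $\Pi\ni\omega_0$ is at most $\delta(f)$, and then $\Pi_0\ni\omega_0$ with $\delta_{\Pi_0}\leq\delta(f)$. After a symmetry, $G_{\Pi_0}$ is coherent. Let $\Pi$ be spanned by $\omega_0$ and $\omega$. Since $f$ is close to both $G_{\Pi,\omega_0}\otimes L^2(\omega_0^\perp)$ and $G_{\Pi_0,\omega_0}\otimes L^2(\omega_0^\perp)$, these two factors are within $C(\delta_\Pi+\delta(f))^{1/2}$ of each other, up to phase. Hence $G_{\Pi,\omega}$ is equally close to a coherent Gaussian, and $f$ is within $C(\delta_\Pi+\delta(f))^{1/2}$ of a function $e^{\beta t}g(y)$. The tensor square of such a function does not depend on $w\cdot\omega$.

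We average over $\omega$, and use \eqref{e:averages} in the variable $w$ together with the bound $1-\E(1-\omega_1^2)^{m/2}\gtrsim\min(m/d,1)$. This gives
\begin{equation}\label{e:tight}
\langle\min(\N_w,d)\rangle_{f\otimes f}\lesssim1.
\end{equation}

\emph{Step 2: centring and truncating.} Let $z,z'$ be independent with density $\pi^{-d}|f|^2e^{-|z|^2}$. The law of $|z|^2$ is a mixture of gamma laws of shape $d+m$, weighted by the mass of $f$ in degree $m$. The same holds for $|w|^2$, with the mass of $f\otimes f$ at $\N_w=m$. By \eqref{e:tight}, $|z-z'|^2\leq4d$ with probability $1-o(1)$. We fix a suitable $z'$ and move it to the origin by a translation and modulation, which does not affect \eqref{e:tight}. Then all but $o(1)$ of the mass of $f$ lies in degrees at most $4d$.

Let $\theta=1/\log d$ and $\widetilde f=e^{-\theta\N/d}f$, so that $\|\widetilde f-f\|\to0$. For $\rho>0$ the operator $e^{-\rho\N}\otimes e^{-\rho\N}$ commutes with $R_\omega$ and $\N_w$, and is at most $e^{-\rho\N_w}$. Hence $\delta(\widetilde f)\leq\delta(f)$ and, by \eqref{e:tight},
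\[
\|\widetilde f\|^2\langle\N\rangle_{\widetilde f}-|\langle\partial\rangle_{\widetilde f}|^2=\langle\N_w\rangle_{\widetilde f\otimes\widetilde f}\lesssim\log d.
\]
A translation and modulation give $\langle\partial\rangle_{\widetilde f}=0$, and so $\langle\N\rangle_{\widetilde f}\lesssim\log d$.

Put $\mathcal A=(2d)^{-1/2}\sum\partial_i^2$. In the original variable, with $D=-i\nabla$, we have $2\N=|x|^2+|D|^2-d$ and $2\sum\partial_i^2=|x|^2-|D|^2+i(x\cdot D+D\cdot x)$. Minimising $\langle\N\rangle_{\widetilde f}$ over multiplications by $e^{is|x|^2}$, and then over dilations, therefore achieves $\langle\mathcal A\rangle_{\widetilde f}=0$ as well. Note that
\begin{equation}\label{e:AA}
\mathcal A^*\mathcal A=n\Big(1+\frac{2(j-1)}d\Big)\quad\text{on }\mathcal H_{n,\ell}.
\end{equation}

Finally apply $e^{-\theta^3\N}$, which moves $\widetilde f$ by $o(1)$. If $\widetilde f_m$ is the part of degree $m$, then $\langle\mathcal A\rangle$ changes by at most a constant times
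\[
\sum_m\min(1,\theta^3m)\Big(\sqrt m+\frac m{\sqrt d}\Big)\|\widetilde f_m\|\|\widetilde f_{m-2}\|\lesssim(\theta^{3/2}+d^{-1/2})\log d=o(1),
\]
and similarly for $\langle\partial\rangle$. We normalise the result and call it $f$ again. Then
\[
\F(f)\to\phi,\qquad\tfrac d2\delta(f)\leq1-\phi^2+o(1),\qquad|\langle\partial\rangle_f|+|\langle\mathcal A\rangle_f|\to0,
\]
and each moment $\langle\N^k\rangle_f$ is bounded by a power of $\log d$.

\emph{Step 3: the limit.} By \eqref{e:OTeigen}, the moment bounds and \eqref{e:AA},
\[
\tfrac d2\delta(f)=\langle\ell_w\rangle_{f\otimes f}+o(1)\geq\langle\N_w\rangle_{f\otimes f}-2\|\mathcal A_w(f\otimes f)\|^2+o(1).
\]
Here $\langle\N_w\rangle_{f\otimes f}=\langle2n+\ell\rangle_f+o(1)$. Moreover,
\[
\mathcal A_w(f\otimes f)=\tfrac12(\mathcal Af\otimes f+f\otimes\mathcal Af)-(2d)^{-1/2}\sum_i\partial_if\otimes\partial_if,
\]
and the sum has norm at most $\langle\N\rangle_f$. So $2\|\mathcal A_w(f\otimes f)\|^2=\langle n\rangle_f+o(1)$, and we arrive at $\langle j\rangle_f\leq1-\phi^2+o(1)$.

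Along a subsequence, the norms of the parts $j=0$, $j=1$ and $j\geq2$ of $f$ converge to $c_0,c_1,c_2$. We have $c_0^2+c_1^2+c_2^2=1$, $c_1^2+2c_2^2\leq1-\phi^2$ and $c_0^2\leq\phi$. Consequently
\[
\phi\leq c_0\leq\sqrt\phi,\qquad c_2\leq c_0,\qquad c_1^2\geq1+\phi^2-2c_0^2>0.
\]
Assume $f(0)\geq0$, and let $h$ be the positive multiple of the part $j=1$ of $f$ with $\|h\|=\frac12$. For large $d$, the function $e^h$ is a Gaussian, and $\|e^h\|^2\to e^{1/4}$ by \eqref{e:norm}. Its part $j=1$ is $h+o(1)$, so the norm of its part $j\geq2$ tends to $(e^{1/4}-\frac54)^{1/2}<0.185$. Testing $f$ against $e^h$ gives
\[
e^{1/8}\sqrt\phi\geq c_0+\tfrac12c_1-0.185c_2\geq0.815c_0+\tfrac12\sqrt{1+\phi^2-2c_0^2}.
\]
The right-hand side is concave in $c_0$. It is at least $0.815\phi+0.43$ at $c_0=\phi$, and at least $0.815\sqrt\phi+0.245$ at $c_0=\sqrt\phi$. For $\phi\leq0.51$ both values exceed $1.15\sqrt\phi$. Since $e^{1/8}<1.14$, this is a contradiction, and Theorem \ref{t:constant} is proved.
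\end{proof}

\section{The other exponents and the proofs of Theorems \ref{t:range} and \ref{t:bubbles}}\label{s:other}

Constants may now depend on $d$ and $\gamma$. By \eqref{e:compare} we may replace $\delta_\sigma$ with $\|F-PF\|_\gamma^2$. We assume that this is positive, since otherwise $F=0$ or $F=G\otimes G$. Let $B_R$ be the ball of radius $R$ about the origin, and put $\langle x\rangle=1+|x|$ and $\|h\|_X^2=\int|h|^2\langle x\rangle^\gamma$.

We use two elementary facts. First, if $B$ is a ball of radius $\rho$, then
\begin{equation}\label{e:cap}
\int1_B(y')\dd\omega\lesssim(\rho/|x-y|)^{d-1}.
\end{equation}
Second, suppose that $\|G\|\approx1$ and $\|f\otimes g-G\otimes G\|$ is small. Pairing with $G$ in each variable shows that, after replacing $(f,g)$ by $(cf,g/c)$ for a suitable scalar $c$,
\begin{equation}\label{e:factor}
\|f-G\|+\|g-G\|\lesssim\|f\otimes g-G\otimes G\|.
\end{equation}

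The next lemma turns local closeness to a Gaussian into global closeness. Compactness in $\G$ refers to the parameters $a,b,c$.

\begin{lemma}\label{l:tail}
Let $\gamma>-1$ and let $\mathcal K\subset\G$ be compact. There exist $R,\varepsilon_0,C>0$ with the following property. Suppose that $G\in\G$, $|G|\in\mathcal K$ and $F=(G+h)\otimes(G+k)$, and that $S\subseteq B_1$ has $|S|\geq\frac12|B_1|$. If
\[
\tau:=\int_{B_R}(|h|^2+|k|^2)+\int_{\R^{2d}}(1_S(x)+1_S(y))\,\mathcal E\leq\varepsilon_0,
\]
then $\|h\|_X^2+\|k\|_X^2\leq C\tau$.
\end{lemma}

\begin{proof}
Put $\Phi=F-G\otimes G$ and $\theta(L)=\int_{B_L}(|h|^2+|k|^2)\langle x\rangle^\gamma$. For $L>R$ let $A=\{R\leq|x|<L,\ y\in S\}$. If $R$ is large and $(x,y)\in A$, then a fixed proportion of the $\omega$ satisfy $|x'|,|y'|\leq0.9|x|$. We average the inequality $|\Phi(x,y)|^2\leq2|F(x,y)-F(x',y')|^2+2|\Phi(x',y')|^2$ over these $\omega$. Since $P$ is symmetric, this gives
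\[
\|1_A\Phi\|_\gamma^2\lesssim\tau+\int_{B_{0.9L}\times B_{0.9L}}|\Phi|^2|x-y|^\gamma P1_A.
\]
Where $P1_A\neq0$ we have $\max(R,\langle x\rangle,\langle y\rangle)\lesssim|x-y|\leq\langle x\rangle\langle y\rangle$. By \eqref{e:cap},
\[
|x-y|^\gamma P1_A\lesssim R^{-\nu}\langle x\rangle^\gamma\langle y\rangle^\gamma,\qquad\nu=d-1+\min(\gamma,0)>0.
\]
On the other hand, $\Phi=h\otimes(G+k)+G\otimes k$ and $\int_S|G+k|^2\gtrsim1$. Hence $\int_{R\leq|x|<L}|h|^2\langle x\rangle^\gamma\lesssim\|1_A\Phi\|_\gamma^2+\tau$. The same argument applies to $k$. Thus $\theta(R)\leq C_R\tau$ and
\[
\theta(L)\leq C_R\tau+CR^{-\nu}\big(\theta(0.9L)+\theta(0.9L)^2\big).
\]
Fix $R$ with $CR^{-\nu}\leq\frac14$, and take $\varepsilon_0\leq(2C_R)^{-1}$. By induction, $\theta(L)\leq2C_R\tau$ for all $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:range}]
The case $\gamma=0$ is contained in Theorem \ref{t:constant}.

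Let $\gamma<0$ and $G=e^{-|x|^2}$. Take $f=g=G(\cdot-a)+G(\cdot+a)$ and let $|a|\to\infty$. The two cross terms in $F$ tend to zero in $\|\cdot\|_\gamma$, so $\delta_\sigma\to0$. If \eqref{e:stable} held, there would be $G_a\in\G$ with $\|F-G_a\otimes G_a\|_\gamma\to0$. Then, in measure on $B_1\times B_1$, we would have $G_a(x\pm a)G_a(y\pm a)\to G(x)G(y)$ for both signs, while $G_a(x)G_a(y)\to0$. This contradicts the log-concavity of $|G_a|$.

Now let $\gamma>0$. Here $0<\|F\|_\gamma<\infty$ forces $f,g\in L^2$. If \eqref{e:stable} fails for every $c>0$, there is a sequence along which $\|F-PF\|_\gamma=o(D_\sigma)$. By scaling we may assume $\|f\|=\|g\|=\|F\|_\gamma=1$, so that $\|F-PF\|_\gamma\to0$. We claim that, for any sequence of radii $\rho\to0$,
\begin{equation}\label{e:noconc}
\|F1_{|x-y|\leq\rho}\|\to0.
\end{equation}
Suppose not, and cover $\R^d$ by boundedly overlapping balls. Along a subsequence we find balls $B$ of radius $O(\rho)$ on which both $\int_B|f|^2$ and $\int_B|g|^2$ are bounded below. Centre them at the origin. For fixed $t>0$ and $A=\{|x|>t,\ y\in B\}$, \eqref{e:cap} gives
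\[
\|1_AF\|_\gamma\leq\|F-PF\|_\gamma+(\sup P1_A)^{1/2}\to0.
\]
Since $t$ is arbitrary, $\int|x|^\gamma|f|^2\to0$, and likewise for $g$. This contradicts $\|F\|_\gamma=1$ and proves \eqref{e:noconc}.

Letting $\rho\to0$ slowly in \eqref{e:noconc}, we see that $\|F-PF\|\to0$. By \eqref{e:unweighted} there are $G\in\G$ for which $\Phi=F-G\otimes G$ satisfies $\|\Phi\|\lesssim\|F-PF\|$. By \eqref{e:noconc} their widths are bounded below. We may therefore translate and dilate, preserving $L^2$ norms, so that $|G|$ is a multiple of $e^{-|x|^2}$ and still $\|F-PF\|_\gamma\to0$.

By \eqref{e:factor}, $F=(G+h)\otimes(G+k)$ with $\|h\|+\|k\|\lesssim\|\Phi\|\to0$. For any $\rho>0$,
\[
\|\Phi\|\lesssim\rho^{-\gamma/2}\|F-PF\|_\gamma+\|\Phi1_{|x-y|\leq\rho}\|\lesssim\rho^{-\gamma/2}\|F-PF\|_\gamma+(\rho^{d/2}+\|\Phi\|)\|\Phi\|.
\]
Fixing a small $\rho$ gives $\|h\|+\|k\|\lesssim\|F-PF\|_\gamma$. Lemma \ref{l:tail} upgrades this to the $X$ norm. Hence $D_\sigma\leq\|\Phi\|_\gamma\lesssim\|F-PF\|_\gamma$, a contradiction.
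\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bubbles}]
The pieces $F1_{E_j\times E_j}$ and $F1_\Omega$ have disjoint supports, so at most two of them contribute to any difference $F(x,y)-F(x',y')$. The upper bound thus follows from \eqref{e:energy} and \eqref{e:compare}. For the lower bound, write $\alpha=-\gamma\in(0,1)$ and $\delta=\|F-PF\|_\gamma^2$.

\emph{Step 1: peaks.} Consider the balls $B=B(a,r)$ with $r\in2^{\mathbb Z}$ and $a\in\frac r{4d}\mathbb Z^d$. Put $\phi_B=e^{-|x-a|^2/r^2}$ and
\[
e(B)=r^{-\alpha-2}\int_{B\times B}|F|^2|x-y|^2,\qquad\varepsilon(B)=r^{-\alpha}\|(\phi_B\otimes\phi_B)(F-PF)\|^2.
\]
Summing the weights, we find that $\sum e(B)\approx\|F\|_\gamma^2$ for any function $F$, and that $\sum\varepsilon(B)\lesssim\delta$. For two balls let
\[
\varrho=r+r'+|a-a'|,\qquad W(B,B')=r^{d+1}r'\varrho^{-d-2}.
\]
Then $\sum_BW(B,B')\lesssim1$. Also $W(B,B')W(B',B'')\leq W(B,B'')$, because $r'\varrho(B,B'')\leq\varrho(B,B')\varrho(B',B'')$.

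Call $B$ a \emph{peak} if $e(B)>0$ and $W(B,B')e(B')\leq2e(B)$ for all $B'$. Given a ball $Q$, choose $B$ which maximises $W(Q,B)e(B)$ up to a factor of two. Then $B$ is a peak and
\begin{equation}\label{e:assign}
e(Q)\lesssim W(Q,B)e(B).
\end{equation}
To \emph{normalise} a peak is to translate, dilate and multiply by a constant so that $B=B_1$ and $e(B)=1$. Then $e(B')\lesssim\varrho^{d+2}/r'$ for every ball $B'$.

\emph{Step 2: the Gaussian at a peak.} Call a peak \emph{regular} if $\varepsilon(B)\leq\varepsilon_1e(B)$, where $\varepsilon_1$ is a small constant, and normalise it. Since $\phi_B\otimes\phi_B$ commutes with $P$, \eqref{e:unweighted} gives a function $G=G_B$ with $\phi_BG\in\G$ and
\[
\|(\phi_B\otimes\phi_B)(F-G\otimes G)\|^2\lesssim\varepsilon(B).
\]

We claim that $|G|$ lies in a fixed compact subset of $\G$ if $\varepsilon_1$ is small. It suffices to show that, whenever $\varepsilon(B)\to0$, a subsequence of the $|G|$ converges in $\G$. Write $|G|^2=\exp(-\lambda|x|^2+\beta\cdot x+c)$, where $\lambda>-2$, and note that $F-G\otimes G\to0$ in $L^2_{\mathrm{loc}}$. The measures $|G\otimes G|^2|x-y|^2\dd x\dd y$ on $B_1\times B_1$ have mass tending to one.

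If $(\lambda,\beta)$ were unbounded, a subsequence of these measures would concentrate at a point $(x_0,x_0)$. This follows from Laplace's principle, because a nonzero function $-\lambda_0|x|^2+\beta_0\cdot x$ with $\lambda_0\geq0$ has a unique maximum on $\overline{B_1}$. Then $\liminf e(B(x_0,r'))\geq(r')^{-\alpha-2}$, which for small $r'$ contradicts the peak property. So a subsequence of $(\lambda,\beta,c)$ converges. If the limit had $\lambda\leq0$, then symmetrising under $(x,y)\mapsto(-x,-y)$ would give $\lim e(B_R)\gtrsim R^{2d-\alpha}$. For large $R$ this contradicts $e(B_R)\lesssim R^{d+1}$, and the claim follows.

By \eqref{e:factor}, $F=(G+h)\otimes(G+k)$ with $\|\phi_Bh\|^2+\|\phi_Bk\|^2\lesssim\varepsilon(B)$. The set
\[
T_B=\{|h|\leq\tfrac12|G|,\ |k|\leq\tfrac12|G|\}
\]
covers at least three quarters of $B$, and $|fg|\approx|G|^2$ on $T_B$. Without normalisation, the height $H=\max|G_B|$ satisfies $e(B)\approx H^4r^{2d-\alpha}$. For two regular peaks, the peak property of $B'$ therefore gives
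\begin{equation}\label{e:heights}
(H'/H)^4\gtrsim(r/r')^{d-1-\alpha}(r/\varrho)^{d+2}.
\end{equation}

Let $S_B=B\cap T_B$. If $S_B$ meets $S_{B'}$ and $r'\leq r$, then $H\approx H'$ and $\varrho\approx r$, so $r'\approx r$ by \eqref{e:heights}. Thus the sets $S_B$ have bounded overlap, and the quantities
\[
\tau(B)=\varepsilon(B)+\int(1_{S_B}(x)+1_{S_B}(y))\,\mathcal E
\]
have sum $O(\delta)$ over the regular peaks. Call a regular peak \emph{good} if $\eta^2:=\tau(B)/e(B)\leq\varepsilon_2$, another small constant, and call all other peaks \emph{bad}. Then
\begin{equation}\label{e:bad}
\sum_{B\text{ bad}}e(B)\lesssim\delta.
\end{equation}

For a normalised good peak, Lemma \ref{l:tail} gives
\begin{equation}\label{e:good}
\|h\|_X^2+\|k\|_X^2\lesssim\eta^2.
\end{equation}
Define $E_B=T_B\cap\{|G|\geq\eta^{3/2}H\}$. Outside $E_B$ we have $|G|^2\lesssim|h|^2+|k|^2+\eta^2|G|^{2/3}$, and on $E_B\times E_B$ we have $|h\otimes k|\leq|h\otimes G|$. Also $\|\varphi\otimes G\|_\gamma\lesssim\|\varphi\|_X$ for every $\varphi$. It follows that
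\begin{equation}\label{e:inside}
\|F1_{E_B\times E_B}-G\otimes G\|_\gamma^2+\|(F-h\otimes k)1_{(E_B\times E_B)^c}\|_\gamma^2\lesssim\tau(B).
\end{equation}

\emph{Step 3: disjointness.} We claim that there is $q_0\in(0,\frac14)$ such that $E_B\cap E_{B'}=\emptyset$ whenever $B,B'$ are good and $q:=rr'/\varrho^2<q_0$.

Normalise $B$. On at least half of $B'$ we have $\langle x\rangle\approx\varrho$. So on at least a quarter of $B'$ we have in addition $|fg|\approx(H')^2$ and $|G_B|\lesssim e^{-c\varrho^2}$. By \eqref{e:heights}, $(H')^4\gtrsim q^{-(d-1-\alpha)}\varrho^{-C}$. For small $q$ we thus have $|fg|\geq4|G_B|^2$ on this quarter, and hence $|h|^2+|k|^2\gtrsim(H')^2$ there. Now use \eqref{e:good}, undo the normalisation, and interchange the two balls. We get
\begin{equation}\label{e:interaction}
(H')^2(r')^d\varrho^{-\alpha}\lesssim\eta^2H^2r^{d-\alpha},\qquad H^2r^d\varrho^{-\alpha}\lesssim(\eta')^2(H')^2(r')^{d-\alpha}.
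\end{equation}
Multiplying these gives $\eta\eta'\gtrsim q^{\alpha/2}$, so both $\eta$ and $\eta'$ are $\gtrsim q^{\alpha/2}$.

Suppose that $x\in E_B\cap E_{B'}$, with $B$ normalised and $r'\leq1$. The lower bounds on $|G_B(x)|$ and $|G_{B'}(x)|$ give $\varrho^2\lesssim\log(1/q)$. Moreover, $(\eta')^{3/2}H'\leq|G_{B'}(x)|\approx|G_B(x)|\lesssim1$. The second inequality in \eqref{e:interaction} then yields
\[
1\lesssim\varrho^\alpha(\eta')^{-1}(q\varrho^2)^{d-\alpha}\lesssim q^{d-3\alpha/2}\log^d(1/q).
\]
This is false for small $q$, which proves the claim.

Let $\mathcal M$ be a maximal family of good peaks with $q<q_0$ for every distinct pair. We use the sets $E_B$ and Gaussians $G_B$, $B\in\mathcal M$, in the definition of $D_\sigma^*$. By \eqref{e:inside}, it remains to prove that $\|F1_\Omega\|_\gamma^2\lesssim\delta$.

\emph{Step 4: the remainder.} Every good peak $B'$ has $q\geq q_0$ with some $B\in\mathcal M$. Then $r\approx r'\approx\varrho$, so $e(B')\lesssim e(B)$ and $W(Q,B')\lesssim W(Q,B)$ for all $Q$. We may therefore assign to each ball $Q$ a peak $B$ which satisfies \eqref{e:assign} and is either bad or in $\mathcal M$.

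Let $e_\Omega(Q)$ be defined like $e(Q)$, with $F1_\Omega$ in place of $F$. We must bound $\sum e_\Omega(Q)$. The balls assigned to bad peaks contribute $O(\delta)$, by \eqref{e:assign} and \eqref{e:bad}. By \eqref{e:assign} and \eqref{e:inside}, those assigned to a normalised $B\in\mathcal M$ contribute at most a constant times
\[
\eta^2+\sum_Q\min\Big(W(Q,B),\ r_Q^{-\alpha}\int_Q|h|^2\int_Q|k|^2\Big)\leq\eta^2+\sum_Q\big(W(Q,B)r_Q^{-\alpha}\big)^{\frac12}\int_Q(|h|^2+|k|^2).
\]
For each $x$,
\[
\sum_{Q\ni x}\big(W(Q,B)r_Q^{-\alpha}\big)^{\frac12}\lesssim\sum_{r\in2^{\mathbb Z}}\frac{r^{(d+1-\alpha)/2}}{(r+\langle x\rangle)^{(d+2)/2}}\lesssim\langle x\rangle^{-\frac{1+\alpha}2}\leq\langle x\rangle^{-\alpha}.
\]
By \eqref{e:good}, the contribution of $B$ is thus $O(\tau(B))$. Summing over $\mathcal M$ completes the proof.
\end{proof}

\end{document}
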